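\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\nr}[1]{\Vert #1\Vert}

\begin{document}

\title[Global solutions for a chemotaxis system on networks]
{A short proof of global existence for a chemotaxis system on networks
with nonhomogeneous boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guarguaglini proved that a hyperbolic-parabolic chemotaxis system on an
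acyclic network, with nonhomogeneous boundary conditions, has small
stationary solutions, and that nearby data generate global solutions which
converge to them. We give a short proof of this theorem. A single linear
lemma leads both to the stationary solutions and to the exponential decay of
the hyperbolic semigroup. The global solution is then obtained by one
contraction, in a space of functions vanishing at $t=+\infty$. The proof
also applies to networks with cycles, and it needs only one time derivative
of the boundary data.
\end{abstract}
\maketitle

\section{\bf Introduction}

This paper deals with the system
\begin{equation}\label{is}
\left\{\begin{array}{l}
u_t+\lambda v_x=0\ ,\\[1mm]
v_t+\lambda u_x=u\psi_x-\beta v\ ,\\[1mm]
\psi_t=D\psi_{xx}+au-b\psi\ ,
\end{array}\right.
\end{equation}
set on the arcs of a finite network, with $\lambda,\beta,D,b>0$ and
$a\geq0$. It describes a population of cells, with density $u$ and flux
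$\lambda v$, which secretes a chemical of concentration $\psi$ and is
attracted by it. Models of this type go back to \cite{Segel,GA}; for the
problem on an interval see \cite{GMNR}.

On networks, the system is motivated by the motion of fibroblasts along
artificial scaffolds and by experiments on slime molds; simulations can be
found in \cite{BNR,BN}. Guarguaglini and Natalini \cite{GN} coupled the arcs
by conditions which conserve the fluxes and let the densities jump, and they
obtained global solutions for small initial data and zero boundary data.
Stationary solutions of that problem are studied in \cite{G18}.

Nonhomogeneous boundary data are treated by Guarguaglini in \cite{G}. The
main result there, Theorem 6.1, concerns acyclic networks: data close to a
small stationary solution produce a global solution, which tends to the
stationary one. The proof, the only one we know of, has three parts. A local
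solution is built by a fixed point argument. It is continued by means of
eight propositions of a priori estimates, several of them based on
difference quotients. The stationary solution is found by propagating
integration constants along the tree and estimating their dependence on the
chemoattractant.

Here we prove that theorem with no local theory, no continuation argument
and no computation along paths. Our starting point is that, for a given
drift, the stationary problem for the first two equations is the balance
equation of an irreducible Markov chain on the ends of the arcs. So it is
uniquely solvable once the mass is fixed, and we use this fact twice. With
the drift created by the boundary data, it turns the nonlinear stationary
problem into a quadratic equation. With zero drift, it says that the
hyperbolic operator is invertible on the states of zero mass, and then one
identity gives exponential decay. Without the term $u\psi_x$ the system is
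triangular, so we can solve it on the whole half-line $t\geq0$, and the
evolution problem becomes a quadratic equation too. The asymptotic behaviour
is part of the definition of the space where this equation is solved. Cycles
play no role in the argument, and the boundary data need one derivative
instead of two.

Several ingredients are borrowed. The dissipativity of the transmission
conditions, the variational treatment of the elliptic operator and the
uniqueness argument are as in \cite{GN,G}. The decay proof adapts to our
node conditions the multiplier used for pipe networks by Egger and Kugler
\cite{EK}, who attribute it to Babin and Vishik; we apply it to a time
primitive of the solution, as Egger, Kurz and L\"oscher do in \cite{EKL}.
The formula for the flux in terms of end values is that of Scharfetter and
Gummel \cite{SG}, and a link between stationary diffusions on metric graphs
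and finite Markov chains is developed in \cite{ACG}. Contraction on the
whole half-line is a classical device, see for instance \cite{Kato}. The
only results used without proof are textbook ones; nothing from
\cite{GN,G18,G} is assumed.

Section 2 contains the problem and the notation, and Section 3 the linear
theory. In Section 4 we show that small stationary solutions are
asymptotically stable, and in Section 5 we construct them. The main theorem
is stated in Section 6, where it is compared with the one in \cite{G}.

\section{\bf Statement of the problem}

Let $\mathcal G$ be a finite connected graph, whose set $\A$ of oriented
arcs consists of the intervals $I_i=(0,L_i)$, $i=1,\dots,m$. A node is
\emph{outer} if it belongs to one arc only. The other nodes $N_\nu$ are
\emph{inner}, and $\M^\nu$ is the set of indices of the arcs meeting at
$N_\nu$. We put $L^r=\prod_iL^r(I_i)$ and $H^k=\prod_iH^k(I_i)$, so that no
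continuity is imposed at the nodes. The symbols $\int$, $(\cdot,\cdot)$ and
$\nr\cdot_r$ denote the integral, the $L^2$ product and the $L^r$ norm over
the whole network, and $|\A|=\sum_iL_i$. The coefficients
$\lambda,\beta,D,b>0$ and $a\geq0$ are constant on each arc, and may change
from one arc to another.

At each inner node two symmetric matrices $(\sigma^\nu_{ij})$ and
$(\alpha^\nu_{ij})$, $i,j\in\M^\nu$, with non-negative entries are given. As
in \cite{G}, we assume throughout that
\begin{equation}\label{nd}
\text{for each $\nu$ there is $k\in\M^\nu$ such that $\sigma^\nu_{ik}>0$
for all $i\in\M^\nu\setminus\{k\}$.}
\end{equation}

It is convenient to index the node conditions by the $2m$ \emph{ends} of the
arcs. For an end $p$ of $I_i$, let $p'$ be the opposite end, and let
$n_p=-1$ if $p$ is the point $0$ and $n_p=1$ if it is the point $L_i$. If
$p,q$ are the ends of $I_i,I_j$ at the same inner node $N_\nu$, we put
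$\sigma_{pq}=\sigma^\nu_{ij}$ and $\alpha_{pq}=\alpha^\nu_{ij}$; otherwise
$\sigma_{pq}=\alpha_{pq}=0$. Robin coefficients $d_p\geq0$ are given at the
outer ends, and $d_p=0$ at the inner ones. We define two vectors of
$\R^{2m}$ by
\begin{align*}
\Gamma(u,v)_p&=n_p(\lambda v)(p)-\sum_q\sigma_{pq}\big(u(p)-u(q)\big)\ ,\\
(\Lambda\psi)_p&=n_p(D\psi_x)(p)+\sum_q\alpha_{pq}\big(\psi(p)-\psi(q)\big)
+d_p\psi(p)\ .
\end{align*}
A \emph{boundary datum} is a vector of $\R^{2m}$, possibly depending on $t$,
whose components at the inner ends vanish; we write $|W|=\sum_p|W_p|$. Given
boundary data $\cW(t)$ and $\cP(t)$, the problem is
\begin{equation}\label{P}
\left\{\begin{array}{l}
(u,v,\psi)\text{ solves (\ref{is}) on each arc}\ ,\\[1mm]
\Gamma(u,v)=\cW(t)\ ,\qquad\Lambda\psi=\cP(t)\ ,\\[1mm]
(u,v,\psi)(0)=(u_0,v_0,\psi_0)\in H^1\times H^1\times H^2\ .
\end{array}\right.
\end{equation}
At the inner ends, the second line consists of the Kedem--Katchalsky
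transmission conditions of \cite{GN,G}. At the outer ends it reads
$n_p\lambda v=\cW_p$ and $n_pD\psi_x+d_p\psi=\cP_p$, which are the boundary
conditions of \cite{G}. The data are always assumed to be compatible:
\begin{equation}\label{compat}
\Gamma(u_0,v_0)=\cW(0)\ ,\qquad\Lambda\psi_0=\cP(0)\ .
\end{equation}
Solutions on $[0,T]$ are understood in the class
\begin{equation}\label{class}
u,v\in C([0,T];H^1)\ ,\quad\psi\in C([0,T];H^2)\ ,\quad
u,v,\psi\in C^1([0,T];L^2)\ .
\end{equation}

We regard $L^2$ as a subspace of the dual $(H^1)'$, and also $\R^{2m}$, by
setting $\langle P,\chi\rangle=\sum_pP_p\chi(p)$. Define a symmetric
non-negative form $s$ on $H^1$ and an operator $B:H^1\to(H^1)'$ by
\begin{align*}
s(u,\chi)&=\frac12\sum_{p,q}\sigma_{pq}\big(u(p)-u(q)\big)
\big(\chi(p)-\chi(q)\big)\ ,\\
\langle B\psi,\chi\rangle&=(D\psi_x,\chi_x)+(b\psi,\chi)
+\sum_pd_p\psi(p)\chi(p)\\
&\qquad+\frac12\sum_{p,q}\alpha_{pq}\big(\psi(p)-\psi(q)\big)
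\big(\chi(p)-\chi(q)\big)\ .
\end{align*}
Integration by parts on each arc and the symmetry of $\sigma,\alpha$ give
\begin{align}
(\lambda v_x,\chi)+(\lambda v,\chi_x)&=s(u,\chi)
+\langle\Gamma(u,v),\chi\rangle\ ,&&u,v,\chi\in H^1\ ,\label{g1}\\
B\psi&=-D\psi_{xx}+b\psi+\Lambda\psi\ ,&&\psi\in H^2\ .\label{g2}
\end{align}
In particular, taking $\chi=1$,
\begin{equation}\label{flux}
\int\lambda v_x=\sum_p\Gamma(u,v)_p\ .
\end{equation}
Hence the mass $\int u(t)$ of a solution is determined by the data, and
equals
$$\mu(t):=\int u_0-\int_0^t\sum_p\cW_p(\tau)\,d\tau\ .$$

A \emph{stationary solution with data $(W,P,\mu_s)$} is a time independent
solution $(U,V,\Psi)\in H^1\times H^1\times H^2$ of (\ref{is}) with
$\Gamma(U,V)=W$, $\Lambda\Psi=P$ and $\int U=\mu_s$, where $W,P$ are
constant boundary data. By (\ref{flux}), its existence requires
$\sum_pW_p=0$.

The letter $C$ denotes constants which depend only on the network and on the
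coefficients, and $\R_+=[0,+\infty)$.

\section{\bf Linear problems}

We begin with the lemma on which the rest of the paper depends. Let
$Y=H^1\times H^1$ and
$$Z=\Big\{(f,g,W,\mu)\in L^2\times L^2\times\R^{2m}\times\R\ :\
\int f=\sum_pW_p\Big\}\ .$$

\begin{lemma}\label{key}
For every $h\in L^\infty$ the map
$$\cL_h(U,V)=\Big(\lambda V_x\ ,\ \lambda U_x-hU+\beta V\ ,\ \Gamma(U,V)\ ,\
\int U\Big)$$
is an isomorphism of $Y$ onto $Z$. The first component $\rho_h$ of
$\cL_h^{-1}(0,0,0,1)$ is strictly positive on every closed arc.
\end{lemma}

\begin{proof}
The map is bounded and takes values in $Z$ by (\ref{flux}), so we have to
show that it is bijective. On an arc $(0,L)$ put
$$E(x)=\exp\Big(\int_0^x\frac h\lambda\Big)\ ,\qquad
J(x)=\int_0^x\frac{\beta}{\lambda^2E}\ .$$
The homogeneous equations $V_x=0$, $\lambda U_x-hU+\beta V=0$ mean that $V$
is constant and $U/E=U(0)-\lambda VJ$. Since $J(L)>0$, their solutions on
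the network are parametrized by the vector $y\in\R^{2m}$ of the end values
$y_p=U(p)$, and
$$n_p(\lambda V)(p)=k_{p'}y_{p'}-k_py_p\ ,\qquad
k_p:=\frac1{E(p)J(L)}>0\ .$$
Moreover $U>0$ if all the $y_p$ are positive, because $U/E$ is monotone on
each arc. For these solutions $\Gamma(U,V)=Qy$, where
$$(Qy)_p=k_{p'}y_{p'}-k_py_p+\sum_q\sigma_{pq}(y_q-y_p)\ .$$
The matrix $Q$ has non-negative off-diagonal entries and zero column sums.
It is irreducible: the two ends of an arc communicate, all the ends at a
node communicate by (\ref{nd}), and $\mathcal G$ is connected. So, for small
$\tau>0$, $I+\tau Q$ is an irreducible column-stochastic matrix. By the
Perron--Frobenius theorem \cite[Chapter 1]{Sen}, the fixed vectors of such a
matrix are the multiples of one vector $y^*$ with positive entries. Thus
$\ker Q=\R y^*$, and the range of $Q$ is the whole hyperplane of the vectors
with zero sum.

Now let $(f,g,W,\mu)\in Z$, and let $(U^0,V^0)\in Y$ solve the two
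differential equations with right hand sides $f,g$ and with zero values at
$x=0$ on each arc. By (\ref{flux}), the vector $W-\Gamma(U^0,V^0)$ has zero
sum. Hence we obtain $\Gamma(U,V)=W$ by adding to $(U^0,V^0)$ a homogeneous
solution, which is unique up to multiples of the one given by $y^*$. The
latter has positive density, so exactly one multiple yields $\int U=\mu$.
The same density, normalized, is $\rho_h$.
\end{proof}

In the Hilbert space $X=\{(u,v)\in L^2\times L^2:\int u=0\}$ we consider the
operator
$$A(u,v)=-(\lambda v_x\ ,\ \lambda u_x+\beta v)\ ,\qquad
D(A)=\{z\in Y\cap X:\Gamma z=0\}\ .$$
By Lemma \ref{key} with $h=0$, it is a bijection of $D(A)$ onto $X$, and
$A^{-1}:X\to Y$ is bounded.

\begin{prop}\label{decay}
The operator $A$ generates a contraction semigroup $\T$ in $X$, and
$\nr{\T(t)}\leq Ce^{-\kappa t}$ for some $\kappa>0$.
\end{prop}

\begin{proof}
For $z=(u,v)\in D(A)$, formula (\ref{g1}) gives
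\begin{equation}\label{diss}
(Az,z)_X=-s(u,u)-(\beta v,v)\leq0\ .
\end{equation}
Furthermore $\tau-A=(\tau A^{-1}-I)A$ is onto for small $\tau>0$. By the
Lumer--Phillips theorem \cite[Chapters 2, 3]{CH}, an operator in a Hilbert
space with these two properties is densely defined and generates a
contraction semigroup.

Let $z_0\in D(A)$, $z=(u,v)=\T(t)z_0$ and $(\hat u,\hat v)=A^{-1}z$. Then
$(\hat u,\hat v)\in C^1(\R_+;Y)$, $(\hat u,\hat v)_t=(u,v)$ and
$\lambda\hat v_x=-u$. Formula (\ref{g1}) for the pair $(\hat u,\hat v)$,
with $\chi=u$, reads $(\lambda\hat v,u_x)=\nr u_2^2+s(\hat u,u)$. As
$v_t=-\lambda u_x-\beta v$, we obtain
\begin{equation}\label{mult}
\frac d{dt}\Big[(\hat v,v)+\frac12(\beta\hat v,\hat v)
+\frac12s(\hat u,\hat u)\Big]=\nr v_2^2-\nr u_2^2\ .
\end{equation}
The modulus of the bracket is at most $C\nr{z(t)}_X^2\leq C\nr{z_0}_X^2$,
and $\int_0^\infty\nr v_2^2\,dt\leq C\nr{z_0}_X^2$ by (\ref{diss}). So
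(\ref{mult}) gives the same bound for $\int_0^\infty\nr u_2^2\,dt$. Since
$\nr{z(t)}_X$ does not increase, $t\nr{z(t)}_X^2\leq C\nr{z_0}_X^2$. By
density $\nr{\T(t_0)}\leq\frac12$ for some $t_0$, and the semigroup law
concludes the proof.
\end{proof}

For a Hilbert space $H$, let $\E(H)$ be the space of the continuous
functions $\R_+\to H$ which are square integrable and tend to zero at
infinity. Its norm is the sum of the $L^2$ norm and the supremum norm.
Recall that $H^1(\R_+;H)$ is continuously embedded in $\E(H)$. We shall work
in the Banach spaces
\begin{align*}
\X_1&=\{u\in\E(H^1):u_t\in\E(L^2)\}\ ,\\
\X_2&=\{\psi\in\E(H^2):\psi_t\in\E(L^2)\cap L^2(\R_+;H^1)\}\ ,
\end{align*}
and $\X=\X_1\times\X_1\times\X_2$, with their natural norms.

\begin{prop}\label{hyp}
Let $z_0=(u_0,v_0)\in Y$ and $g\in H^1(\R_+;L^2)$, and let $w\in H^1(\R_+)$
be a boundary datum with $\Gamma z_0=w(0)$. Assume that
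$M(t):=\int u_0-\int_0^t\sum_pw_p$ belongs to $L^2(\R_+)$. Then the problem
$$u_t+\lambda v_x=0\ ,\quad v_t+\lambda u_x+\beta v=g\ ,\quad
\Gamma(u,v)=w\ ,\quad(u,v)(0)=z_0$$
has a unique solution in $\X_1^2$, and
$$\nr{(u,v)}_{\X_1^2}\leq C\big(\nr{z_0}_Y+\nr g_{H^1(\R_+;L^2)}
+\nr w_{H^1(\R_+)}+\nr M_{L^2(\R_+)}\big)\ .$$
\end{prop}

\begin{proof}
We remove the boundary datum by means of incoming waves. Extend $w$ evenly
to $\R$, and fix a smooth function $\zeta$ with $\zeta(0)=1$ and
$\zeta(r)=0$ for $r\geq\frac12\min_iL_i$. For an outer end $p$, let $r$ be
the distance from $p$ along its arc, and put
$$\ell^p=\lambda^{-1}\zeta(r)\,w_p(t-r/\lambda)\,(-1,n_p)$$
on that arc and $\ell^p=0$ on the others. Then
$\ell=(\ell_1,\ell_2)=\sum_p\ell^p$ satisfies $\Gamma\ell=w$. Since
$r_x=-n_p$, the derivatives of $w$ cancel in
\begin{align*}
\cR=(\cR_1,\cR_2)&:=(\ell_{1t}+\lambda\ell_{2x}\ ,\
\ell_{2t}+\lambda\ell_{1x}+\beta\ell_2)\\
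&\phantom{:}=\sum_p\zeta'(r)\,w_p(t-r/\lambda)\,(-1,n_p)+(0,\beta\ell_2)\ .
\end{align*}
If $f\in L^2(\R)$, then $f(t-r/\lambda)$ belongs to $\E(L^2)$ with norm at
most $C\nr f_{L^2(\R)}$, by Fubini's theorem, the continuity of translations
and the vanishing of the tails of $\int f^2$. Taking $f=w_p$ and $f=w_p'$ we
find
$$\nr\ell_{\X_1^2}+\nr\cR_{H^1(\R_+;L^2\times L^2)}
\leq C\nr w_{H^1(\R_+)}\ .$$

Next we remove the mass. Let $c(t)=|\A|^{-1}\big(M(t)-\int\ell_1(t)\big)$.
By (\ref{flux}), $c'=-|\A|^{-1}\int\cR_1$, and therefore
$$\nr c_{\X_1}\leq C\nr c_{H^2(\R_+)}
\leq C\big(\nr M_{L^2(\R_+)}+\nr w_{H^1(\R_+)}\big)\ .$$
We have $\Gamma(c,0)=0$, and any solution has mass $M(t)$. So, for the
unknown $y=(u,v)-\ell-(c,0)$, the problem is equivalent to
$$y'=Ay+F\ ,\qquad y(0)=y_0\ ,$$
where $y_0=z_0-\ell(0)-(c(0),0)\in D(A)$ and
$F=(-\cR_1-c',\,g-\cR_2)\in H^1(\R_+;X)$.

For $y_0\in D(A)$ and $F\in W^{1,1}_{loc}(\R_+;X)$ this equation has a
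unique solution in $C(\R_+;D(A))\cap C^1(\R_+;X)$, see
\cite[Section 4.1]{CH}, and
$$y=\T(t)y_0+\T*F\ ,\qquad y'=\T(t)\big(Ay_0+F(0)\big)+\T*F'\ ,$$
where $\T*F(t)=\int_0^t\T(t-\tau)F(\tau)\,d\tau$. By Proposition
\ref{decay}, $\nr{\T(t)}$ is dominated by a function in $L^1\cap L^2$. Since
$L^1*L^2\subset L^2$ and $L^2*L^2\subset C_0$ on the real line, convolution
with $\T$ is bounded from $L^2(\R_+;X)$ to $\E(X)$. Thus $y'\in\E(X)$, and
then $y=A^{-1}(y'-F)\in\E(Y)$, both with norm at most
$C(\nr{y_0}_Y+\nr F_{H^1(\R_+;X)})$. The claim follows.
\end{proof}

We turn to the equation for the chemoattractant.

\begin{lemma}\label{ell}
The operator $B$ is an isomorphism of $H^1$ onto $(H^1)'$. If $f\in L^2$ and
$P\in\R^{2m}$, then $\psi=B^{-1}(f+P)$ is the unique solution in $H^2$ of
$-D\psi_{xx}+b\psi=f$, $\Lambda\psi=P$, and
$$\nr\psi_{H^2}\leq C(\nr f_2+|P|)\ ,\qquad
\nr{\psi_x}_\infty\leq C(\nr f_1+|P|)\ .$$
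\end{lemma}

\begin{proof}
The form $\langle B\psi,\chi\rangle$ is bounded and coercive on $H^1$, so
the first assertion is the Lax--Milgram theorem. As $H^1\subset L^\infty$,
we get $\nr\psi_{H^1}\leq C(\nr f_1+|P|)$. Test functions supported inside
the arcs give $D\psi_{xx}=b\psi-f$. This implies both estimates, the second
one because $W^{1,1}(I_i)\subset L^\infty(I_i)$. Finally (\ref{g2}) yields
$\Lambda\psi=P$ and the uniqueness.
\end{proof}

\begin{prop}\label{par}
Let $\psi_0\in H^2$ and $f\in H^1(\R_+;L^2)$, and let $\pi\in H^1(\R_+)$ be
a boundary datum with $\Lambda\psi_0=\pi(0)$. Then the problem
$$\psi_t-D\psi_{xx}+b\psi=f\ ,\qquad\Lambda\psi=\pi\ ,\qquad\psi(0)=\psi_0$$
has a unique solution in $\X_2$, and
$$\nr\psi_{\X_2}\leq C\big(\nr{\psi_0}_{H^2}+\nr f_{H^1(\R_+;L^2)}
+\nr\pi_{H^1(\R_+)}\big)\ .$$
\end{prop}

\begin{proof}
By (\ref{g2}) the equation and the node conditions read $\psi_t+B\psi=F$,
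with $F=f+\pi\in H^1(\R_+;(H^1)')$, and uniqueness follows from
$\langle B\psi,\psi\rangle\geq0$. We first construct the time derivative of
$\psi$. Thanks to the compatibility condition,
$$\theta_0:=F(0)-B\psi_0=f(0)+D\psi_{0xx}-b\psi_0\in L^2\ .$$
Since $B$ is bounded and coercive, Lions' theorem \cite[Chapter 3]{LM}
provides a unique $\theta\in C(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1)$ with
$\theta'+B\theta=F'$ and $\theta(0)=\theta_0$, and
$$\frac d{dt}\nr\theta_2^2=2\langle F'-B\theta,\theta\rangle
\leq-C^{-1}\nr\theta_{H^1}^2+C\nr{F'}_{(H^1)'}^2\ .$$
This bounds $\sup_t\nr\theta_2$ and $\nr\theta_{L^2(\R_+;H^1)}$ by the right
hand side in the claim. Moreover $\nr\theta_2^2$ tends to zero, because it
is integrable together with its derivative. So $\theta\in\E(L^2)$.

Put $\psi=B^{-1}(F-\theta)$. Then $\psi(0)=\psi_0$ and
$\psi_t=B^{-1}(F'-\theta')=\theta$. Lemma \ref{ell}, applied at each time
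with data $f-\theta\in\E(L^2)$ and $\pi\in\E(\R^{2m})$, shows that $\psi$
solves the problem and belongs to $\E(H^2)$, with the required bound.
\end{proof}

\section{\bf Perturbations of stationary solutions}

Both our nonlinear problems will be solved by the following familiar form of
the contraction principle.

\begin{lemma}\label{fix}
In a Banach space, let $G_1$ be a linear map with $\nr{G_1}\leq\frac14$, and
let $G_2$ be a bilinear map with
$\nr{G_2(z,\tilde z)}\leq K\nr z\,\nr{\tilde z}$. If $8K\nr{z_0}\leq1$, the
equation
$$z=z_0+G_1z+G_2(z,z)$$
has exactly one solution with $\nr z\leq2\nr{z_0}$.
\end{lemma}

\begin{proof}
Let $r=2\nr{z_0}$, so that $Kr\leq\frac14$. On the closed ball of radius $r$
the right hand side has norm at most $\frac r2+\frac r4+\frac r4$, and its
Lipschitz constant is at most $\frac14+2Kr\leq\frac34$.
\end{proof}

Given a stationary solution $(U,V,\Psi)$ with data $(W,P,\mu_s)$, we measure
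its distance from the data of problem (\ref{P}) by
\begin{equation}\label{Delta}
\begin{split}
\Delta:={}&\nr{u_0-U}_{H^1}+\nr{v_0-V}_{H^1}+\nr{\psi_0-\Psi}_{H^2}\\
&+\nr{\cW-W}_{H^1(\R_+)}+\nr{\cP-P}_{H^1(\R_+)}
+\nr{\mu-\mu_s}_{L^2(\R_+)}\ .
\end{split}
\end{equation}

\begin{theo}\label{stab}
There is $\ep_0>0$, depending only on the network and on the coefficients,
with the following property. If $(U,V,\Psi)$ is a stationary solution and
$$\nr U_\infty+\nr{\Psi_x}_\infty\leq\ep_0\ ,\qquad\Delta\leq\ep_0\ ,$$
then problem (\ref{P}), (\ref{compat}) has a global solution such that
$$(u-U,v-V,\psi-\Psi)\in\X\ ,\qquad
\nr{(u-U,v-V,\psi-\Psi)}_\X\leq C\Delta\ .$$
On every interval $[0,T]$ it is the only solution in the class
(\ref{class}).
\end{theo}

\begin{proof}
The perturbation $z=(\bar u,\bar v,\bar\psi)=(u-U,v-V,\psi-\Psi)$ has to
solve
\begin{equation}\label{lin}
\bar u_t+\lambda\bar v_x=0\ ,\quad
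\bar v_t+\lambda\bar u_x+\beta\bar v=g\ ,\quad
\bar\psi_t-D\bar\psi_{xx}+b\bar\psi=a\bar u\ ,
\end{equation}
with initial data $(u_0-U,v_0-V,\psi_0-\Psi)$, boundary data $w=\cW-W$ and
$\pi=\cP-P$, and
$$g=\bar u\Psi_x+U\bar\psi_x+\bar u\bar\psi_x\ .$$
These data are compatible. Since $\sum_pW_p=0$, the function $M$ of
Proposition \ref{hyp} is $\mu-\mu_s$.

For a given $g\in H^1(\R_+;L^2)$ we solve (\ref{lin}) by Proposition
\ref{hyp}, followed by Proposition \ref{par} with $f=a\bar u$. The solution
is $z_0+Sg$, where $z_0$ corresponds to $g=0$ and satisfies
$\nr{z_0}_\X\leq C\Delta$, and $S:H^1(\R_+;L^2)\to\X$ is the bounded linear
operator corresponding to zero initial and boundary data. So we have to
solve
\begin{equation}\label{quad}
z=z_0+S(\bar u\Psi_x+U\bar\psi_x)+S(\bar u\bar\psi_x)\qquad\text{in }\X\ .
\end{equation}
As $U$ and $\Psi$ do not depend on $t$,
$$\nr{\bar u\Psi_x+U\bar\psi_x}_{H^1(\R_+;L^2)}
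\leq C\big(\nr U_\infty+\nr{\Psi_x}_\infty\big)\nr z_\X\ .$$
For any $\bar u\in\X_1$ and $\bar\psi\in\X_2$, the norms of these spaces
control $\bar u,\bar\psi_x$ in $L^\infty(\R_+;L^\infty)$ and
$\bar u,\bar u_t,\bar\psi_{xt}$ in $L^2(\R_+;L^2)$. From
$(\bar u\bar\psi_x)_t=\bar u_t\bar\psi_x+\bar u\bar\psi_{xt}$ we infer
$$\nr{\bar u\bar\psi_x}_{H^1(\R_+;L^2)}
\leq C\nr{\bar u}_{\X_1}\nr{\bar\psi}_{\X_2}\ .$$
Hence, for small $\ep_0$, Lemma \ref{fix} applies to (\ref{quad}) and gives
a solution with $\nr z_\X\leq2\nr{z_0}_\X\leq C\Delta$.

For the uniqueness, let now $(u,v,\psi)$ be the difference of two solutions
$(u^{(k)},v^{(k)},\psi^{(k)})$, $k=1,2$, in the class (\ref{class}), and let
$e=\nr u_2^2+\nr v_2^2+\nr\psi_2^2$. The functions $\psi^{(1)}_x$ and
$u^{(2)}$ are bounded on $[0,T]$. By (\ref{g1}), (\ref{g2}) and Young's
inequality,
$$\frac12e'+(D\psi_x,\psi_x)\leq(u\psi^{(1)}_x+u^{(2)}\psi_x,v)+(au,\psi)
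\leq(D\psi_x,\psi_x)+C_Te\ ,$$
with $C_T$ depending on the two solutions. Since $e(0)=0$, Gronwall's lemma
gives $e=0$.
\end{proof}

\section{\bf Stationary solutions on general networks}

In this section the datum $P$ need not be small.

\begin{theo}\label{stat}
For every $R>0$ there are positive numbers $\ep_R,K_R,\mu_R,\delta_R$ such
that the following holds whenever $|P|\leq R$, $\sum_pW_p=0$ and
$|\mu_s|+|W|\leq\ep_R$.

\smallskip
\noindent{\rm(i)} There is exactly one stationary solution with data
$(W,P,\mu_s)$ and $\nr U_1\leq\mu_R$. It is of class $C^\infty$ on every
closed arc, and
\begin{equation}\label{size}
\nr{(U,V)}_Y\leq K_R(|\mu_s|+|W|)\ ,\qquad
\nr{\Psi_x}_\infty\leq C(\nr{aU}_1+|P|)\ .
\end{equation}

\noindent{\rm(ii)} If $\delta_R|W|\leq\mu_s$, then $U\geq0$, and no other
stationary solution with these data has non-negative density.
\end{theo}

\begin{proof}
By Lemma \ref{ell}, the third equation and the condition $\Lambda\Psi=P$
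mean that $\Psi=B^{-1}P+B^{-1}(aU)$, and they imply the second bound in
(\ref{size}). Put $h=(B^{-1}P)_x$. By Lemma \ref{key}, the remaining
conditions on $z=(U,V)\in Y$ are equivalent to
\begin{equation}\label{squad}
z=z_0+G_2(z,z)\ ,
\end{equation}
where
$$z_0=\cL_h^{-1}(0,0,W,\mu_s)\ ,\qquad
G_2(z,\tilde z)=\cL_h^{-1}\big(0,\,U\,(B^{-1}(a\tilde U))_x,\,0,\,0\big)\ .$$
The isomorphism $\cL_h$ depends continuously on $P$ in the operator norm,
hence so does its inverse. The set $|P|\leq R$ is compact. So, using Lemma
\ref{ell} again, we find $K,c>0$, depending on $R$, such that
$$\nr{z_0}_Y\leq K(|\mu_s|+|W|)\ ,\qquad
\nr{G_2(z,\tilde z)}_Y\leq K\nr z_Y\nr{\tilde U}_1\ ,\qquad\rho_h\geq c\ .$$

(i) Let $K_R=2K$ and $\mu_R=1/(2K)$. We have
$\nr{\tilde U}_1\leq C\nr{\tilde z}_Y$. Thus, if $\ep_R$ is small, Lemma
\ref{fix} gives exactly one solution of (\ref{squad}) with
$\nr z_Y\leq2\nr{z_0}_Y$, and this solution satisfies (\ref{size}) and
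$\nr U_1\leq\mu_R$. Conversely, any solution with $\nr U_1\leq\mu_R$
satisfies $\nr z_Y\leq\nr{z_0}_Y+\frac12\nr z_Y$, so it is the one just
found. Smoothness follows by differentiating the equations repeatedly.

(ii) The first component of (\ref{squad}) and the embedding
$H^1\subset L^\infty$ give, with $K'$ depending on $R$,
$$\nr{U-\mu_s\rho_h}_\infty\leq K'|W|+K'(|\mu_s|+|W|)^2\ .$$
Take $\delta_R=\max\{1,2K'/c\}$, and reduce $\ep_R$ so that
$\ep_R\leq\min\{\mu_R,c/(8K')\}$. If $\delta_R|W|\leq\mu_s$, each term on
the right is at most $c\mu_s/2$, whence $U\geq0$. Finally, every stationary
solution with non-negative density has $\nr U_1=\mu_s\leq\mu_R$, so the
uniqueness follows from (i).
\end{proof}

\begin{rema}\label{rem5}
On an acyclic network the constants $V_i=V|_{I_i}$ are determined by $W$,
and \cite[Theorem 5.1]{G} is formulated in terms of them. It requires
$\delta\sum_i|V_i|\leq\mu_s$ and $\mu_s+\sum_i|V_i|<\ep$, with thresholds
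which depend on the size of $P$. Since
$|W|\leq2\nr\lambda_\infty\sum_i|V_i|$, that theorem is contained in Theorem
\ref{stat}. The best constants $K'$ and $1/c$ do not decrease with $R$, so
$\delta_R$ can be taken increasing, as $\delta$ is in \cite{G}.
\end{rema}

\section{\bf Global solutions}

We can now state and prove the main result.

\begin{theo}\label{main}
Let $\mathcal G$ be a finite connected graph and let (\ref{nd}) hold. There
are $\ep,\delta>0$, depending only on the network and on the coefficients,
with the following property. Let
$$\sum_pW_p=0\ ,\qquad|\mu_s|+|W|+|P|\leq\ep\ .$$
Then there is a stationary solution $(U,V,\Psi)$ with data $(W,P,\mu_s)$,
given by Theorem \ref{stat}. If $\delta|W|\leq\mu_s$, it has $U\geq0$ and is
the only one with this property.

Whenever the data satisfy (\ref{compat}) and the quantity $\Delta$ in
(\ref{Delta}) is at most $\ep$, problem (\ref{P}) has a unique global
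solution, and
\begin{gather*}
u,v\in C([0,+\infty);H^1)\cap C^1([0,+\infty);L^2)\ ,\\
\psi\in C([0,+\infty);H^2)\cap C^1([0,+\infty);L^2)\ ,\qquad
\psi-\Psi\in H^1((0,+\infty);H^1)\ .
\end{gather*}
Moreover $\nr{(u-U,v-V,\psi-\Psi)}_\X\leq C\Delta$ and
$$\lim_{t\to+\infty}\big(\nr{u(t)-U}_{H^1}+\nr{v(t)-V}_{H^1}
+\nr{\psi(t)-\Psi}_{H^2}\big)=0\ .$$
In particular, for every $i$, $u(t)\to U$ and $v(t)\to V$ in
$C(\overline I_i)$, and $\psi(t)\to\Psi$ in $C^1(\overline I_i)$.
\end{theo}

\begin{proof}
Apply Theorem \ref{stat} with $R=1$, taking $\delta=\delta_1$ and
$\ep\leq\min\{1,\ep_1\}$. By (\ref{size}) we have
$\nr U_\infty+\nr{\Psi_x}_\infty\leq C\ep$, so Theorem \ref{stab} applies if
$\ep$ is small enough. The regularity and the limit are contained in the
definition of $\X$, and the last sentence follows from the embedding
$H^1(I_i)\subset C(\overline I_i)$.
\end{proof}

Let us check that this contains \cite[Theorem 6.1]{G}. That theorem assumes
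an acyclic network, the conditions recalled in Remark \ref{rem5}, and the
smallness of $\nr a_\infty\mu_s+|P|$. These assumptions give our conditions
on $(W,P,\mu_s)$. (If $a\equiv0$, no smallness of $\mu_s$ and $W$ is needed,
since the problem is then invariant under multiplication of $u,v,\cW$ by a
positive constant.) The perturbation $\cW-W$ is measured in $W^{2,1}(\R_+)$
in \cite[Theorem 4.1]{G}, while the norm printed in \cite[Theorem 6.1]{G} is
that of $W^{1,2}(\R_+)=H^1(\R_+)$. Both readings are covered, because the
first space is continuously embedded in the second. The other terms of
$\Delta$ are the same as in \cite{G}. The membership in
$H^1((0,+\infty);H^1)$, written there for $\psi$, necessarily refers to
$\psi-\Psi$, since $\psi$ tends to $\Psi$.

Finally, Theorem \ref{stab} applies to any small stationary solution,
whatever its sign. It therefore also gives the stability statements which
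close \cite{G}, about sign-changing profiles and about the special profiles
on networks with cycles. We have not reproved local existence for large data
\cite[Theorem 3.1]{G}, nor the explicit uniqueness radius of
\cite[Theorem 5.2]{G}; neither is needed above.

\end{document}
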